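\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\bm u}
\newcommand{\vq}{\bm q}
\newcommand{\vg}{\bm g}
\newcommand{\bfphi}{\bm\varphi}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb D_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\R}{\mathbb R}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
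\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\intO}[1]{\int_\Omega #1\dx}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On thermally driven flows with radiative heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions of finite mass to the Navier--Stokes--Fourier--Poisson system outside a solid body with prescribed surface temperature. The heat conductivity is of order $1+\vt^\beta$ with any $\beta\ge2$. This replaces the condition $\beta>6$ of the existing theory and covers the radiative law $\beta=3$. The surface may be hotter or colder than the far field, and the data may be large. The same range of $\beta$ is obtained on bounded domains.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with large data weak solutions for a viscous, heat conducting and self-gravitating gas of finite mass that surrounds a solid core. The motion is sustained by a non-uniform temperature $\vtB$ on the surface of the core. Chaudhuri, Feireisl, Zatorska and Zegarli\'nski \cite{CFZZ} proposed this problem as a model of a stellar atmosphere. They proved global existence when the core is everywhere hotter than the far field and the heat conductivity satisfies
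\[
\kappa(\vt)\approx1+\vt^\beta,\qquad\beta>6 .
\]
The physical reason for the growth of $\kappa$ is radiative diffusion, which gives $\beta=3$. The conductivity that belongs to the model is therefore excluded.

The condition $\beta>6$ originates in the theory on bounded domains due to Chaudhuri and Feireisl \cite{CF} and Feireisl and Novotn\'y \cite[Chapter 12]{FNopen}. It persists in later work such as \cite{BHN,F23}, and we know of no result that relaxes it for this system with general boundary temperature. The value $\beta=3$ is admissible for thermally insulated systems \cite{FN}. Small exponents are also allowed for the steady Dirichlet problem without radiation pressure, see \cite{KPPS}.

The obstruction lies in the ballistic energy inequality, which involves an extension $\tvt$ of the boundary temperature. Radiation contributes to it the integral of $\vt^3\vu\cdot\Grad\tvt$, whereas the dissipation controls $\|\Grad\vu\|_{L^2}^2+\|\Grad\vt^{\beta/2}\|_{L^2}^2$. For a fixed $\tvt$, absorption by Young's inequality calls for $3/\beta+1/2<1$.

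Our aim is to prove existence for all $\beta\ge2$. We let $\tvt$ pass from $\vtB$ to a constant across a boundary layer that \emph{depends on the solution}. At each time the layer is chosen by a minimization problem, which makes it retreat towards the boundary wherever the entropy density is large. Three facts make this work.
\begin{itemize}
\item Minimality bounds the entropy inside the layer, and this controls the convective flux.
\item Minimality also ensures that the motion of the layer produces no term in the energy balance.
\item A thin layer makes the conductive flux large. However, the layer is thin only where the pressure is high, and the momentum equation limits the concentration of pressure at the boundary.
\end{itemize}

Several ingredients are borrowed. Logarithmic cut-off functions combined with Hardy's inequality go back to Hopf \cite{Hopf}; they are applied to the boundary velocity of the present system in \cite{FK}. Fixed temperature profiles with boundary layers underlie the background method of Doering and Constantin \cite{DC}. Lemma \ref{L:wall} is a time dependent version of boundary estimates known for steady flows, see Frehse, Steinhauer and Weigant \cite{FSW} and Plotnikov and Weigant \cite{PW}. We use invading domains as in \cite{CFZZ}, and the compactness method of Lions \cite{Lions} and Feireisl and Novotn\'y \cite{FN}. The new element is the variational choice of $\tvt$, together with the resulting estimate.

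\subsection{Field equations}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ obey
\begin{equation}\label{NSF}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\mathbb S+\vr\vg,\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vq&=\mathbb S:\Ds\vu-p\,\Div\vu .
\end{aligned}
\end{equation}
Here $\Ds\vu$ is the symmetric part of $\Grad\vu$, and
\[
\mathbb S=2\mu(\vt)\Big(\Ds\vu-\frac13\Div\vu\,\mathbb I\Big)+\lambda(\vt)\Div\vu\,\mathbb I,\qquad\vq=-\kappa(\vt)\Grad\vt .
\]
We extend $\vr$ and $\vu$ by zero outside the fluid domain $\Omega$. The core has a bounded density $\Ov\vr=\Ov\vr(x)\ge0$, which vanishes in $\Omega$. The gravitational force is
\begin{equation}\label{grav}
\vg=\Grad G,\qquad G=N*(\vr+\Ov\vr),\qquad N(x)=\frac1{4\pi\mathfrak g|x|},\quad\mathfrak g>0 .
\end{equation}

\subsection{Second Law of Thermodynamics, entropy}

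The specific entropy $s$ is tied to $p$ and $e$ by Gibbs' relation $\vt Ds=De+pD(1/\vr)$. We write $S=\vr s$. For smooth solutions the last equation in \eqref{NSF} is equivalent to
\[
\partial_tS+\Div\Big(S\vu+\frac{\vq}{\vt}\Big)=\sigma,\qquad
\sigma=\frac1\vt\Big(\mathbb S:\Ds\vu+\frac{\kappa(\vt)|\Grad\vt|^2}{\vt}\Big)\ge0 .
\]

\subsection{Fluid domain and the boundary conditions}

Unless stated otherwise, $\Omega\subset\R^3$ is an exterior domain of class $C^{2+\nu}$. We require
\begin{equation}\label{BC}
\vu=0,\ \ \vt=\vtB\ \text{ on }\partial\Omega,\qquad(\vr,\vt,\vu)\to(0,\vt_\infty,0)\ \text{ as }|x|\to\infty,
\end{equation}
with a constant $\vt_\infty>0$. The mass $m_0=\intO{\vr(t,\cdot)}$ is finite and independent of time.

\subsection{Constitutive relations}\label{S:cr}

\subsubsection{Equations of state}

Let $a>0$ and $Z=\vr\vt^{-3/2}$. We take
\[
p=p_m+\frac a3\vt^4,\quad\vr e=\frac32p_m+a\vt^4,\quad S=S_m+\frac{4a}3\vt^3,\qquad
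p_m=\vt^{5/2}P(Z),\quad S_m=\vr\,\mathcal S(Z).
\]
The function $P\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{equation}\label{P}
P(0)=0,\quad P'>0\text{ on }[0,\infty),\quad0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le\Ov P,\quad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,
\end{equation}
and the entropy complies with the Third law:
\begin{equation}\label{third}
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad\lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
Every equation of state admitted in \cite{CFZZ} has these properties, see Lemma 4.1 there.

By \eqref{P} we have $P(Z)\approx Z+Z^{5/3}$ and $P'(Z)\gtrsim Z^{2/3}$. Hence
\begin{equation}\label{pm}
p_m\approx\vr\vt+\vr^{5/3},\qquad\partial_\vr p_m\gtrsim\vr^{2/3}.
\end{equation}
By \eqref{third} we have $0\le\mathcal S(Z)\lesssim1+\log^+(1/Z)$. With $b_0(\vr)=\vr\log(1+1/\vr)$, this gives
\begin{equation}\label{Sb}
0\le S_m\lesssim\vr+\vr\sqrt\vt+b_0(\vr),\qquad0\le S\lesssim1+\vr+\vt^3,\qquad S^{4/3}\lesssim1+p .
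\end{equation}
Moreover, $S$ is strictly increasing in $\vt$.

\subsubsection{Transport coefficients}

We assume that $\mu,\lambda,\kappa\in C^1[0,\infty)$ and
\begin{equation}\label{transport}
\mu(\vt)\approx1+\vt,\quad|\mu'(\vt)|\lesssim1,\quad0\le\lambda(\vt)\lesssim1+\vt,\quad\kappa(\vt)\approx1+\vt^\beta .
\end{equation}

Section \ref{S:weak} recalls the notion of weak solution, and Section \ref{S:main} contains the results. The exterior problem is solved in Section \ref{S:proof}. Bounded domains are treated in Section \ref{S:bdd}.

\section{Weak formulation}\label{S:weak}

We use the concept of solution from \cite[Section 2]{CFZZ}. Fix $T>0$. The boundary temperature is the restriction of a function
\begin{equation}\label{thB}
\vtB\in C^{2+\nu}([0,T]\times\R^3),\qquad\vtB>0,\qquad\vtB=\vt_\infty\ \text{ for }|x|\ge r_0,
\end{equation}
where $r_0\ge4$ and $\{|x|\ge r_0/2\}\subset\Omega$.

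\subsection{Initial data}

The initial state satisfies
\begin{equation}\label{data}
\begin{gathered}
\vr_0\ge0,\qquad\vr_0\in L^1\cap L^{5/3}(\Omega),\qquad\vr_0\log\vr_0,\ \vr_0|\vu_0|^2\in L^1(\Omega),\\
\vt_0>0,\qquad\vt_0-\vt_\infty\in L^2\cap L^4(\Omega).
\end{gathered}
\end{equation}
The last condition says that $H(\vt_0)$ is integrable, where
\[
H(\vt)=a\vt^4-\frac{4a}3\vt_\infty\vt^3+\frac a3\vt_\infty^4=\frac a3(\vt-\vt_\infty)^2(3\vt^2+2\vt\vt_\infty+\vt_\infty^2).
\]
Quantities at $t=0$ are always evaluated on $(\vr_0,\vt_0,\vu_0)$.

\subsection{Weak formulation of the field equations}

\subsubsection{Equation of continuity}

For all $\varphi\in C^1_c([0,T)\times\R^3)$,
\begin{equation}\label{w:ce}
\int_0^T\!\!\intO{\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)-\big(\vr b'(\vr)-b(\vr)\big)\Div\vu\,\varphi\Big]}\dt=-\intO{b(\vr_0)\varphi(0,\cdot)} .
\end{equation}
Here either $b(\vr)=\vr$, or $b\in C^1[0,\infty)$ and $b'$ has compact support. By approximation, \eqref{w:ce} extends to all $b\in C[0,\infty)\cap C^1(0,\infty)$ with $\vr b'(\vr)\to0$ as $\vr\to0$ and $|b|+|\vr b'|\lesssim1+\vr^{5/6}$.

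\subsubsection{Momentum equation}

For all $\bfphi\in C^1_c([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{w:me}
\int_0^T\!\!\intO{\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\,\mathbb I-\mathbb S):\Grad\bfphi+\vr\vg\cdot\bfphi\Big]}\dt=-\intO{\vr_0\vu_0\cdot\bfphi(0,\cdot)} .
\end{equation}

\subsubsection{Entropy balance}

For all non-negative $\varphi\in C^1_c([0,T)\times\Omega)$,
\begin{equation}\label{w:ei}
\int_0^T\!\!\intO{\Big[S\,\partial_t\varphi+\Big(S\vu+\frac{\vq}{\vt}\Big)\cdot\Grad\varphi+\sigma\varphi\Big]}\dt\le-\intO{S(\vr_0,\vt_0)\varphi(0,\cdot)} .
\end{equation}

\subsubsection{Ballistic energy balance}

We set
\[
\cB[\tvt]=\intO{\Big[\frac12\vr|\vu|^2+\vr e-\tvt S+\frac a3\vt_\infty^4\Big]},\qquad
\cR[\tvt]=\intO{\Big[S\,\partial_t\tvt+\Big(S\vu+\frac{\vq}{\vt}\Big)\cdot\Grad\tvt\Big]} .
\]
We call $\tvt$ \emph{admissible} if $\tvt>0$, $\tvt=\vtB$ on $\partial\Omega$, and $\tvt-\vt_\infty\in C^1_c([0,T]\times\Ov\Omega)$. For every admissible $\tvt$ and a.a.\ $\tau\in(0,T)$ we require
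\begin{equation}\label{w:be}
\cB[\tvt](\tau)\le\cB[\tvt](0)+\int_0^\tau A[\tvt]\dt,\qquad
A[\tvt]=\intO{\big(\vr\vg\cdot\vu-\tvt\sigma\big)}-\cR[\tvt].
\end{equation}

\subsection{Weak solutions}

\begin{Definition}[Weak solution]\label{D}
A triple $(\vr,\vt,\vu)$ with $\vr\ge0$ and $\vt>0$ a.e.\ is a \emph{weak solution} if
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^{5/3}(\Omega)),\qquad\vr|\vu|^2,\ \vr\log\vr,\ H(\vt)\in L^\infty(0,T;L^1(\Omega)),\\
\vu\in L^2(0,T;D^{1,2}_0(\Omega;\R^3)),\qquad\vt-\vtB\in L^2(0,T;W^{1,2}_0(\Omega)),\qquad\sigma\in L^1((0,T)\times\Omega),
\end{gather*}
the mass equals $m_0=\intO{\vr_0}$ at all times, and \eqref{w:ce}--\eqref{w:be} hold.
\end{Definition}

The definition also makes sense on a bounded domain with a given force $\vg$. There $\vt_\infty$ is an arbitrary positive constant, and one can ask for the stronger, differential form of \eqref{w:be}:
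\begin{equation}\label{w:bed}
-\int_0^T\alpha'\,\cB[\tvt]\dt\le\alpha(0)\cB[\tvt](0)+\int_0^T\alpha\,A[\tvt]\dt\qquad\text{for all }\alpha\in C^1_c[0,T),\ \alpha\ge0 .
\end{equation}
Our construction starts from the following known result, see \cite[Theorem 4.2]{CF} and \cite[Chapter 12]{FNopen}. Another proof is given in \cite{BFLMY}.

\begin{Proposition}\label{P:CF}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, and let the hypotheses of Section \ref{S:cr} hold with $\beta>6$. Let $\vg\in L^\infty((0,T)\times\Omega;\R^3)$, let $\vtB\in C^{2+\nu}([0,T]\times\Ov\Omega)$ be positive, and let the initial data satisfy \eqref{data}. Then there is a weak solution, and it satisfies \eqref{w:bed} for all admissible $\tvt$.
\end{Proposition}

\section{Main results}\label{S:main}

\subsection{Global--in--time existence}

\begin{Theorem}[{\bf Exterior domains}]\label{T1}
Let $\Omega\subset\R^3$ be an exterior domain of class $C^{2+\nu}$, and let $T>0$. Assume the hypotheses of Section \ref{S:cr} with
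\[
\beta\ge2 .
\]
Then, for all data satisfying \eqref{thB} and \eqref{data}, the problem \eqref{NSF}--\eqref{BC} has a weak solution in the sense of Definition \ref{D}. In addition, $\vr^{16/9}$ and $\vr\vu\cdot\Grad G$ are integrable over $(0,T)\times\Omega$.
\end{Theorem}

\begin{Remark}
Theorem 3.1 of \cite{CFZZ} assumes $\beta>6$, $\inf_{\partial\Omega}\vtB>\vt_\infty$ and $\vt_0\in L^\infty(\Omega)$. None of these is needed here. The range $\beta\ge2$ is exactly the one in which the entropy production dominates $|\Grad\vt|^2$, whose integrability is part of Definition \ref{D}.
\end{Remark}

\subsection{Bounded domains}

\begin{Theorem}[{\bf Bounded domains}]\label{T2}
Proposition \ref{P:CF} holds for every $\beta\ge2$.
\end{Theorem}

\begin{Remark}
The weak formulation and the weak--strong uniqueness principle in \cite[Sections 2, 3]{CF} are developed for $\beta=3$, a value outside the scope of the existence theorem of that paper. Under the no-slip condition and the hypotheses of Section \ref{S:cr}, Theorem \ref{T2} provides solutions in that class. We make no claim about weak--strong uniqueness on exterior domains.
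\end{Remark}

\section{Proof of Theorem \ref{T1}}\label{S:proof}

The constants $c$, $C$ and those implied by $\lesssim$ depend only on $\Omega$, $T$, the data and the constitutive functions. Any further dependence is shown by subscripts. We write $\|\cdot\|_q$ for the spatial $L^q$ norm.

\subsection{Method of invading domains}

Let
\[
\Omega_n=\Omega\cap\{|x|<r_0+n\},\qquad\kappa_n(\vt)=\kappa(\vt)+\frac1n\vt^\gamma,\qquad\gamma=\beta+5>6 .
\]
Let $N_n$ be the convolution of $N$ with a radial mollifier of width $1/n$. Put $\delta_n=n^{-1}(1+\|\Grad^2N_n\|_\infty)^{-1}$.

We include gravitation by freezing the force on short time intervals. Set $t_0=0$. Given the state at time $t_j$, we apply Proposition \ref{P:CF} on $(t_j,T)\times\Omega_n$ with the conductivity $\kappa_n$ and the force
\[
\vg_n=\Grad N_n*\big(\vr_n(t_j)+\Ov\vr\big).
\]
If $t_j+\delta_n\ge T$, we stop. Otherwise we restart at a time $t_{j+1}\in(t_j+\delta_n/2,t_j+\delta_n)$ at which the state satisfies \eqref{data} and which is a Lebesgue point of $t\mapsto(\vr,\vr\vu,\vr|\vu|^2,\vr e,S)\in L^1(\Omega_n)$. The relations \eqref{w:ce}--\eqref{w:ei} and \eqref{w:bed} then hold on $(t_j,t_{j+1})$ with terminal terms, and these cancel the initial terms of the next step.

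After finitely many steps we have a weak solution $(\vr_n,\vt_n,\vu_n)$ on $(0,T)\times\Omega_n$ that satisfies \eqref{w:bed}. We extend it by $(0,\vt_\infty,0)$ to $\Omega$. The equation of continuity and the choice of $\delta_n$ give
\begin{equation}\label{freeze}
\big\|\vg_n(t)-\Grad N_n*(\vr_n(t)+\Ov\vr)\big\|_\infty\le\frac1n\esssup_{(0,T)}\|\vr_n\vu_n\|_1 .
\end{equation}

\subsection{Uniform bounds}\label{S:ub}

In this section we omit the index $n$ on the solution. The quantities $\vq$ and $\sigma$ are computed with $\kappa_n$. Define
\begin{gather*}
\cE=\intO{\big[\vr|\vu|^2+\vr^{5/3}+\vr\vt+H(\vt)\big]},\qquad
\cD=\intO{\Big[|\Grad\vu|^2+\frac{\kappa_n(\vt)}{\vt^2}|\Grad\vt|^2\Big]},\\
\cM=1+\esssup_{(0,T)}\cE+\int_0^T\cD\dt .
\end{gather*}
Korn's inequality gives $\cD\lesssim\intO\sigma$, so $\cM$ is finite for each $n$. The main task is to prove that
\begin{equation}\label{main}
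\cM\lesssim1\qquad\text{for all sufficiently large }n.
\end{equation}

\subsubsection{Gravitation and small densities}

The mass is at most $m_0$. By interpolation,
\[
\|\vr\vu\|_1+\|\vr\|_{3/2}+\|\vr\|_{6/5}^2\lesssim\cM^{1/2}.
\]
Let $\mathcal U_n(\vr)=\intO{\vr\,N_n*(\frac12\vr+\Ov\vr)}$. The equation of continuity yields
\begin{equation}\label{pot}
\Big[\mathcal U_n(\vr)\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\intO{\vr\vu\cdot\Grad N_n*(\vr+\Ov\vr)}\dt .
\end{equation}
The Hardy--Littlewood--Sobolev inequality shows that $\|\vg_n\|_3\lesssim\cM^{1/2}$ and $\mathcal U_n(\vr)\lesssim1+\|\vr\|^2_{6/5}$. With \eqref{freeze} we get
\begin{equation}\label{work}
\|\vr\vg_n\|_1\lesssim\cM,\qquad\Big|\int_0^\tau\!\!\intO{\vr\vg_n\cdot\vu}\dt\Big|\lesssim\cM^{1/2}+\frac{\cM}{n}.
\end{equation}

Next, \eqref{w:ce} with $b=b_0$ reads
\begin{equation}\label{b0}
\partial_tb_0(\vr)+\Div(b_0(\vr)\vu)=\frac{\vr}{1+\vr}\Div\vu .
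\end{equation}
Both $b_0(\vr)$ and $\vr/(1+\vr)$ are at most $\sqrt\vr$, and $b_0(\vr_0)\in L^1(\Omega)$. Thus $\|b_0(\vr)\|_1\lesssim\cM^{1/2}$, and \eqref{Sb} gives $\|S_m\|_1\lesssim\cM^{1/2}$. Consequently,
\begin{equation}\label{coerc}
\cB[\vt_\infty]=\intO{\Big[\frac12\vr|\vu|^2+\frac32p_m+H(\vt)-\vt_\infty S_m\Big]}\ge c\,\cE-C\cM^{1/2}.
\end{equation}

\subsubsection{Pressure near the boundary}

Let $d(x)={\rm dist}(x,\partial\Omega)$ and $U_r=\{x\in\Omega\mid d(x)<r\}$. Fix $d_0\le1$ so small that normal coordinates are available on $\Ov{U}_{d_0}$ and $d\in C^2(\Ov U_{d_0})$. Put
\[
v=\vt-\vtB,\qquad z=\big[K(\vt)-K(\max\vtB)\big]^+,\qquad K(\vt)=\vt^{\beta/2}+n^{-1/2}\vt^{\gamma/2}.
\]
The functions $\vu$, $v$, $z$ vanish on $\partial\Omega$. We have $\|\Grad z\|_2^2\lesssim\cD$ and, since $\beta\ge2$, $\|\Grad v\|_2^2\lesssim1+\cD$. Hardy's inequality along the normals gives
\begin{equation}\label{hardy}
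\int_{U_{d_0}}\Big[|\Grad\vu|^2+|\Grad v|^2+\frac{|\vu|^2+v^2+z^2}{d^2}\Big]\dx\lesssim1+\cD .
\end{equation}
Since $\sqrt{\kappa_n(\vt)}\lesssim1+z$, we also have
\begin{equation}\label{qz}
\frac{|\vq|}{\vt}\lesssim(1+z)\,\omega,\qquad\text{where }\ \omega=\frac{\sqrt{\kappa_n(\vt)}}{\vt}|\Grad\vt|,\quad\|\omega\|_2^2\le\cD .
\end{equation}

\begin{Lemma}\label{L:wall}
For $0<r\le d_0/2$,
\begin{equation}\label{wall}
\int_0^T\!\!\int_{U_r}\big[p+\vr(\vu\cdot\Grad d)^2\big]\dx\dt\lesssim r^{1/2}\cM .
\end{equation}
\end{Lemma}

\begin{proof}
Fix a smooth function $\zeta$ that equals $1$ on $[0,d_0/2]$ and $0$ on $[d_0,\infty)$. Let $\bfphi=\min\{d,r\}\,\zeta(d)\Grad d$. This field is supported in $\Ov U_{d_0}$, and
\[
|\bfphi|+\big|\Grad\bfphi-1_{U_r}\Grad d\otimes\Grad d\big|\lesssim r .
\]
It is Lipschitz and vanishes on $\partial\Omega$. Hence it is a uniform limit of smooth compactly supported fields whose gradients are bounded and converge a.e. We may therefore use $\alpha(t)\bfphi$ in \eqref{w:me}. Letting $\alpha\nearrow1_{(0,T)}$ with $\|\alpha'\|_{L^1}\le2$, we bound the left-hand side of \eqref{wall} by
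\[
\int_0^T\!\!\int_{U_r}|\mathbb S|\dx\dt+Cr\Big(\esssup_{(0,T)}\|\vr\vu\|_1+\int_0^T\!\!\int_{U_{d_0}}\big[p+\vr|\vu|^2+|\mathbb S|+\vr|\vg_n|\big]\dx\dt\Big).
\]
By \eqref{transport} and \eqref{hardy},
\[
\int_{U_r}|\mathbb S|\dx\lesssim\cD^{1/2}\,\big\|1+|v|\big\|_{L^2(U_r)}\lesssim r^{1/2}(1+\cD)\qquad\text{for all }r\le d_0 .
\]
In view of \eqref{pm} and \eqref{work}, the bracket multiplying $Cr$ is $\lesssim\cM$.
\end{proof}

For $h\le d_0/2$, we sum \eqref{wall} over $r=2^{-j}h$, $j\ge0$, with the weights $r^{-2/5}$. This gives
\begin{equation}\label{Pi}
\int_0^T\Pi\dt\lesssim h^{1/10}\cM,\qquad\text{where }\ \Pi=\int_{U_h}(1+p)\,d^{-2/5}\dx .
\end{equation}

\subsubsection{A variational problem for the boundary layer}

We fix parameters
\[
0<\eta\le1,\qquad L=\exp(1/\eta),\qquad0<h\le\min\{\eta,d_0/2\},\qquad0<\ep<\frac h{2L},
\]
and set $\Sigma=\{x\in\Omega\mid\ep\le d(x)\le h\}$. Let $\Psi$ be the set of locally Lipschitz functions $\psi:\Omega\to[0,1]$ such that
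\[
|\Grad\psi|\le\frac\eta d\ \text{ a.e.},\qquad\psi=0\ \text{ on }\{d\ge h\}.
\]
The polynomial $F(y)=4y^3-3y^4$ increases from $0$ to $1$ on $[0,1]$. On this interval
\[
F'(y)=12y^2(1-y),\qquad F(y)\ge y^3,\qquad1-F(y)\ge(1-y)^2 .
\]
Therefore every element of $\mathcal A=\{F(\psi)\mid\psi\in\Psi\}$ satisfies
\begin{equation}\label{gradphi}
|\Grad\phi|\le\frac{12\eta}{d}\,\phi^{2/3}(1-\phi)^{1/2}.
\end{equation}
For a non-negative $f\in L^{4/3}(\Sigma)$ we define
\[
J_f(\phi)=\int_\Sigma\big[f\phi+d^{-6/5}(1-\phi)\big]\dx .
\]
We call $\phi\in\mathcal A$ an \emph{almost minimizer} of $J_f$ if $J_f(\phi)\le\inf_{\mathcal A}J_f+\ep^2$.

\begin{Lemma}\label{L:var}
Let $\phi$ be an almost minimizer of $J_f$. Then
\begin{align}
\int_{\Sigma\cap B(x_0,r)}f\phi\dx&\le C_\eta\,r^{9/5}\qquad\text{for }x_0\in\Sigma,\ r=d(x_0)/2,\label{v1}\\
\int_\Sigma\frac{1-\phi}{d^2}\dx&\le C_\eta\int_\Sigma f^{4/3}d^{-2/5}\dx+C_{\eta,h},\label{v2}\\
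0\le J_f(\phi)&\le\int_\Sigma f\dx+C_{\eta,h}.\label{v3}
\end{align}
The constants do not depend on $f$ or $\ep$.
\end{Lemma}

\begin{proof}
Write $\phi=F(\psi)$. To prove \eqref{v1}, consider
\[
\psi_*(x)=\max\Big\{\frac\eta3\log^+\frac{|x-x_0|}{r},\ \eta\log^+\frac r{d(x)}\Big\}.
\]
If $|x-x_0|\ge r$, then $d(x)\le3|x-x_0|$. Hence $|\Grad\psi_*|\le\eta/d$, and $\hat\phi=F(\min\{\psi,\psi_*\})$ belongs to $\mathcal A$. We have $\hat\phi\le\phi$ everywhere and $\hat\phi=0$ on $B(x_0,r)$. Moreover, $\hat\phi=\phi$ outside the set $E=\{|x-x_0|<L^3r,\ d>r/L\}$. The inequality $J_f(\phi)\le J_f(\hat\phi)+\ep^2$ and $\ep\le2r\le1$ now give
\[
\int_{\Sigma\cap B(x_0,r)}f\phi\dx\le\int_\Sigma f(\phi-\hat\phi)\dx\le\int_Ed^{-6/5}\dx+\ep^2\le C_\eta r^{9/5}.
\]

For $\ep<r\le h/L$, let $\psi_r=[1-\eta\log^+(d/r)]^+\in\Psi$. This function equals $1$ on $U_r$ and $0$ outside $U_{Lr}$. Comparison of $\phi$ with $F(\psi_{h/L})$ proves \eqref{v3}.

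Finally, take $\hat\phi=F(\max\{\psi,\psi_r\})\ge\phi$. Almost minimality yields
\[
\int_\Sigma d^{-6/5}(\hat\phi-\phi)\dx\le\int_\Sigma f(\hat\phi-\phi)\dx+\ep^2 .
\]
We insert the elementary inequality $f\le\frac12d^{-6/5}+2^{1/3}f^{4/3}d^{2/5}$ and obtain
\[
\int_{\Sigma\cap U_r}d^{-6/5}(1-\phi)\dx\le2^{4/3}\int_{\Sigma\cap U_{Lr}}f^{4/3}d^{2/5}\dx+2\ep^2 .
\]
Multiply by $r^{-9/5}$ and integrate over $r\in(\ep,h/L)$. By Fubini's theorem,
\[
\int_{\Sigma\cap U_{h/(2L)}}\frac{1-\phi}{d^2}\dx\lesssim L^{4/5}\int_\Sigma f^{4/3}d^{-2/5}\dx+\ep^{6/5}.
\]
The integral of $d^{-2}$ over the rest of $\Sigma$ is at most $C_{\eta,h}$. This proves \eqref{v2}.
\end{proof}

\subsubsection{Ballistic energy inequality with a moving layer}

Let $\underline\vt=\frac12\min\{\min\vtB,\vt_\infty\}$, and put
\[
w_1=\vtB-\underline\vt,\qquad w_2=\vt_\infty-\underline\vt,\qquad\chi=\min\big\{1,[d/\ep-1]^+\big\},\qquad f_l=w_l\chi S\quad(l=1,2).
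\]
Note that $w_1,w_2\ge\underline\vt$. By \eqref{Sb},
\begin{equation}\label{Sloc}
\int_{U_h}S\dx\lesssim\cM^{3/4},\qquad\int_\Sigma f_l^{4/3}d^{-2/5}\dx\lesssim\Pi .
\end{equation}

The set $\mathcal A$ is precompact in $C(\Sigma)$ by the Arzel\`a--Ascoli theorem. The functionals $J_{f_l(t)}$ are Lipschitz on $C(\Sigma)$, uniformly in $t$. Hence there is a finite family $\phi_1,\dots,\phi_I\in\mathcal A$ that contains an almost minimizer of $J_{f_l(t)}$ for $l=1,2$, for $t=0$ and for a.a.\ $t$. Let $i(t)$ and $k(t)$ be the smallest indices that minimize $J_{f_1(t)}(\phi_i)$ and $J_{f_2(t)}(\phi_k)$, respectively. They are measurable in $t$, and $\phi_{i(t)}$, $\phi_{k(t)}$ are almost minimizers.

For $1\le i,k\le I$ define
\[
\Phi_i=1-\chi+\chi\phi_i,\qquad\Theta_{ik}=\vt_\infty+w_1\Phi_i-w_2\Phi_k .
\]
The function $\Theta_{ik}$ is Lipschitz and $\Theta_{ik}\ge\underline\vt$. It equals $\vtB$ on $U_\ep$ and $\vt_\infty$ outside $U_h$. Mollifying the compactly supported function $\Theta_{ik}-\vtB$, we see that \eqref{w:bed} holds with $\tvt=\Theta_{ik}$.

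Let $c_i=\int_\Sigma d^{-6/5}(1-\phi_i)\dx$ and consider
\begin{equation}\label{yik}
\begin{aligned}
y_{ik}&=\cB[\Theta_{ik}]-c_i+c_k\\
&=\cB[\vt_\infty]-\intO{(\vtB-\vt_\infty)(1-\chi)S}-J_{f_1}(\phi_i)+J_{f_2}(\phi_k).
\end{aligned}
\end{equation}
By \eqref{w:bed}, after modification of $y_{ik}$ on a null subset of $(0,T)$, the function $y_{ik}(t)-\int_0^tA[\Theta_{ik}]$ is non-increasing on $[0,T)$. In particular, $y_{ik}'\le A[\Theta_{ik}]$ a.e. Our substitute for the ballistic energy is
\[
Y=\max_i\min_k\,y_{ik}.
\]
The second line of \eqref{yik} shows that $Y(t)=y_{i(t)k(t)}(t)$ for $t=0$ and for a.a.\ $t$.

Maxima and minima preserve monotonicity, so $Y(t)-\sum_{i,k}\int_0^t|A[\Theta_{ik}]|$ is non-increasing. Thus $Y$ is differentiable a.e., and $Y(\tau)\le Y(0)+\int_0^\tau Y'\dt$. Furthermore, $Y'=y_{ik}'$ a.e.\ on the set $\{Y=y_{ik}\}$. We conclude that
\begin{equation}\label{envelope}
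Y(\tau)\le Y(0)+\int_0^\tau A[\Theta_{ik}](t)\Big|_{i=i(t),\,k=k(t)}\dt .
\end{equation}
No time derivative falls on $i(t)$ or $k(t)$ in this formula.

By \eqref{v3} and \eqref{Sloc} we have $|Y-\cB[\vt_\infty]|\le C_{\eta,h}\cM^{3/4}$. Also $\intO{\Theta_{ik}\sigma}\ge c\,\cD$. Inserting these bounds, \eqref{work} and \eqref{coerc} into \eqref{envelope}, we arrive at
\begin{equation}\label{M1}
\cM\le C_{\eta,h}\cM^{3/4}+\frac Cn\cM+C\int_0^T\big(|\cR_1|+|\cR_2|\big)\dt,
\end{equation}
where $\cR_1(t)=\cR[w_1\Phi_i](t)|_{i=i(t)}$ and $\cR_2(t)=\cR[w_2\Phi_k](t)|_{k=k(t)}$.

\subsubsection{Entropy flux through the layer}

The two remainders are estimated in the same way, so we drop the indices of $w$, $f$, $\phi$ and $\Phi$. The term containing $\partial_tw$ is $\lesssim\cM^{3/4}$ by \eqref{Sloc}. For the other terms we write
\begin{equation}\label{split}
\Grad(w\Phi)=\bm V+(1-\chi)\Grad w-w(1-\phi)\Grad\chi,\qquad\bm V=\chi\Grad(w\phi).
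\end{equation}
The field $\bm V$ vanishes outside $\Sigma$. On $\Sigma$ we have $d\le\eta\le1$, and \eqref{gradphi} gives
\begin{equation}\label{V}
|\bm V|\lesssim\frac{\chi\phi^{2/3}}{d},\qquad|\bm V|\lesssim1+\frac{\eta(1-\phi)^{1/2}}{d}\le\frac{2\eta}{d}.
\end{equation}

\medskip\noindent$\bullet$ {\bf Step 1: Convective flux.}
By \eqref{Sb}, at each point either $S\lesssim|v|^3$ or $S\lesssim1+\vr$. Since $\chi S\lesssim f$, it follows that
\[
S\chi\phi^{2/3}\lesssim(f\phi)^{2/3}|v|+(f\phi)^{1/6}(1+\vr)^{5/6}.
\]
Besicovitch's theorem provides a cover of $\Sigma$ by balls $B_j=B(x_j,r_j)$, with $x_j\in\Sigma$ and $r_j=d(x_j)/2$, whose overlap is bounded by an absolute constant. We have $B_j\subset U_{d_0}$ and $r_j\le d\le3r_j$ on $B_j$. We apply H\"older's inequality with the exponents $(\frac32,6,6)$ to the first term and $(6,6,2,6)$ to the second. By \eqref{v1},
\begin{align*}
\int_{B_j}S|\vu||\bm V|\dx
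&\le\frac{C_\eta}{r_j}\Big[r_j^{6/5}\|v\|_{L^6(B_j)}+r_j^{3/10}|B_j|^{1/6}\Big(\int_{B_j\cap\Sigma}(1+\vr)^{5/3}\dx\Big)^{1/2}\Big]\|\vu\|_{L^6(B_j)}\\
&\le C_\eta\Big[h^{1/5}\|v\|_{L^6(B_j)}+\Big(\int_{B_j\cap\Sigma}(1+p)\,d^{-2/5}\dx\Big)^{1/2}\Big]\|\vu\|_{L^6(B_j)} .
\end{align*}
Sobolev's inequality on $B_j$ gives $\|v\|^2_{L^6(B_j)}\lesssim\int_{B_j}(|\Grad v|^2+v^2/d^2)\dx$, and likewise for $\vu$. We sum over $j$, using the Cauchy--Schwarz inequality and \eqref{hardy}, and then apply \eqref{Pi}:
\begin{equation}\label{st1}
\int_0^T\!\!\intO{S|\vu||\bm V|}\dt\le C_\eta\int_0^T\Big[h^{1/5}(1+\cD)+\Pi^{1/2}(1+\cD)^{1/2}\Big]\dt\le C_\eta h^{1/20}\cM .
\end{equation}

\medskip\noindent$\bullet$ {\bf Step 2: Conductive flux.}
From \eqref{v2}, \eqref{Sloc} and \eqref{Pi} we get
\begin{equation}\label{cost}
\int_0^T\!\!\int_\Sigma\frac{1-\phi}{d^2}\dx\dt\le C_\eta h^{1/10}\cM+C_{\eta,h}.
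\end{equation}
By \eqref{qz} and \eqref{V},
\[
\frac{|\vq|}{\vt}|\bm V|\lesssim\omega\Big(\eta\frac zd+1+\frac{(1-\phi)^{1/2}}{d}\Big)1_\Sigma .
\]
Hence \eqref{hardy} and \eqref{cost} yield
\begin{equation}\label{st2}
\int_0^T\!\!\intO{\frac{|\vq|}{\vt}|\bm V|}\dt\le C\eta\,\cM+C_\eta h^{1/20}\cM+C_{\eta,h}\cM^{1/2}.
\end{equation}

\medskip\noindent$\bullet$ {\bf Step 3: Terms supported in $U_{2\ep}$.}
We show that the contribution of the last two terms in \eqref{split} tends to zero as $\ep\to0$, with $n$, $\eta$, $h$ fixed. For $(1-\chi)\Grad w$ this follows from the integrability of $S\vu$ and $\vq/\vt$.

The remaining term contains $\Grad\chi=\ep^{-1}1_{\{\ep<d<2\ep\}}\Grad d$, and $|\Grad\chi|\le2/d$. By \eqref{hardy} and \eqref{cost}, the function $(1+z)(1-\phi)|\Grad\chi|$ is bounded in $L^2((0,T)\times\Omega)$ uniformly in $\ep$. Since $\|\omega\|_{L^2((0,T)\times U_{2\ep})}\to0$, the conductive part vanishes in the limit.

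For the convective part we use $S\lesssim(1+\vt^3)+\vr$ and
\[
\iota(\ep)=\int_0^T\!\!\int_{U_{2\ep}}\frac{|\vu|^2}{d^2}\dx\dt\to0 .
\]
As $\gamma>6$, the bound on $z$ in \eqref{hardy} shows that $1+\vt^3\in L^2((0,T)\times U_{d_0})$ for fixed $n$. Its contribution is therefore $O(\iota(\ep)^{1/2})$. Finally, with $u_d=\vu\cdot\Grad d$,
\[
\vr|u_d|=(\vr^{5/3})^{1/2}(\vr u_d^2)^{1/6}(u_d^2)^{1/3}.
\]
H\"older's inequality and Lemma \ref{L:wall} give
\[
\frac1\ep\int_0^T\!\!\int_{U_{2\ep}}\vr|u_d|\dx\dt\lesssim\frac1\ep\big(\ep^{1/2}\cM\big)^{2/3}\big(\ep^2\iota(\ep)\big)^{1/3}=\cM^{2/3}\iota(\ep)^{1/3}\to0 .
\]

\medskip\noindent$\bullet$ {\bf Step 4: Choice of the parameters.}
We insert \eqref{st1} and \eqref{st2} into \eqref{M1} and let $\ep\to0$. The result is
\[
\cM\le\Big(C\eta+C_\eta h^{1/20}+\frac Cn\Big)\cM+C_{\eta,h}\cM^{3/4}.
\]
Choose first $\eta$ with $C\eta\le\frac14$, and then $h$ with $C_\eta h^{1/20}\le\frac14$. Since $\cM$ is finite, \eqref{main} follows for all $n\ge4C$. From now on we consider only such $n$.

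\subsubsection{Higher integrability of the density}

We use the standard method of \cite{FP}; see \cite{Bas} for barotropic flows on exterior domains. On a bounded Lipschitz domain $O$, the Bogovskii operator $\mathfrak B$ is a linear right inverse of $\Div$ on functions of zero mean. For $1<q<\infty$ it is bounded from $L^q$ to $W^{1,q}_0$, and $\|\mathfrak B\,\Div\bm F\|_q\le C_{q,O}\|\bm F\|_q$ if $\bm F$ has zero normal trace \cite[Chapter 11]{FN}.

Cover $\Omega$ by $O_0=\Omega_1$ and by unit balls $O_j\subset\Omega$, $j\ge1$, centred at lattice points. Let $(\zeta_j)$ be a partition of unity on $\Ov\Omega$ with uniformly bounded gradients, where $\zeta_j$ is supported in $O_j\cup\partial\Omega$. Denote the mean over $O_j$ by $\langle\cdot\rangle_j$, and put
\[
\mathcal Tf=\sum_{j:\,O_j\subset\Omega_n}\mathfrak B_j\big[\zeta_jf-\langle\zeta_jf\rangle_j\big].
\]
The overlap is bounded, so $\mathcal T$ obeys the same two estimates as $\mathfrak B$, uniformly in $n$. Moreover, $\Div\mathcal Tf=\zeta f-\mathfrak m$, where $0\le\zeta\le1$, $\zeta=1$ on $\Omega_{n-2}$, and $\|\mathfrak m\|_1+\|\mathfrak m\|_\infty\lesssim\|f\|_1$.

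Let $b\ge0$ be smooth, with $b=0$ on $[0,1]$ and $b(\vr)=\vr^{1/9}$ for $\vr\ge2$. By \eqref{main}, $b(\vr)$ and $\vr b'(\vr)$ are bounded in $L^\infty(0,T;L^1\cap L^{15})$. Hence $\bfphi=\mathcal Tb(\vr)$ is bounded in $L^\infty(0,T;W^{1,2}\cap W^{1,15})$, and in particular uniformly bounded. By \eqref{w:ce},
\[
\partial_t\bfphi=-\mathcal T\Div(b(\vr)\vu)-\mathcal T\big[(\vr b'(\vr)-b(\vr))\Div\vu\big].
\]
This is bounded in $L^2(0,T;L^{30/7})$, because $W^{1,30/17}\subset L^{30/7}$. On the other hand, \eqref{main} and \eqref{work} bound
\begin{gather*}
\vr\vu\ \text{ in }L^2(0,T;L^{30/23}),\qquad\vr\vu\otimes\vu\ \text{ in }L^1(0,T;L^{15/14}),\qquad\mathbb S\ \text{ in }L^2(0,T;L^2+L^{4/3}),\\
\vr\vu,\ \vr\vg_n\ \text{ in }L^\infty(0,T;L^1),\qquad p\ \text{ in }L^\infty(0,T;L^1+L^\infty).
\end{gather*}
We test \eqref{w:me} with $\bfphi$, after the usual truncation of $b$, mollification and cut-off in time. By the bounds just listed, every term other than the integral of $\zeta p\,b(\vr)$ is bounded. Using the mass on the set $\{\vr\le2\}$, we obtain
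\begin{equation}\label{169}
\int_0^T\!\!\int_{\Omega_{n-2}}\vr^{16/9}\dx\dt\lesssim1 .
\end{equation}

\subsubsection{Behaviour in the far field}

For $R\ge r_0$, let $\xi_R$ be a smooth cut-off function that equals $0$ for $|x|\le R$ and $1$ for $|x|\ge2R$, with $|\Grad\xi_R|\lesssim1/R$. Note that $\|\Grad\xi_R\|_3\lesssim1$. Testing the equation of continuity with $\xi_R$ gives
\[
\int_{|x|>2R}\vr(t)\dx\le\int_{|x|>R}\vr_0\dx+\frac CR .
\]
Testing \eqref{b0} with $\xi_R$ gives
\[
\int_{|x|>2R}b_0(\vr(t))\dx\le\int_{|x|>R}b_0(\vr_0)\dx+C\int_0^T\Big(\int_{|x|>R}\vr\dx\Big)^{1/2}\big(\|\vu\|_6+\|\Div\vu\|_2\big)\dt .
\]
Together with \eqref{Sb} and the bound on $\|\vr\vt\|_1$, these inequalities imply
\begin{equation}\label{tight}
\int_{|x|>R}(\vr+S_m)\dx\to0\quad\text{as }R\to\infty,\ \text{ uniformly in }n\text{ and }t .
\end{equation}

\subsection{Passage to the limit}\label{S:lim}

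We restore the index $n$ and pass to subsequences without relabelling. A bar over a nonlinear expression denotes its weak limit. Let $Q_R=(0,T)\times(\Omega\cap\{|x|<R\})$ for $R\ge r_0$.

\subsubsection{Weak limits}

By \eqref{main} and the boundary condition, the functions $\vt_n$, $\log\vt_n$, $\vt_n^{\beta/2}$ and $n^{-1/2}\vt_n^{\gamma/2}$ are bounded in $L^2(Q_R)$, and so are their spatial gradients. We use $\|\vt^{m+8/3}\|_1\le\|\vt^{m/2}\|_6^2\|\vt\|_4^{8/3}$ on $\Omega\cap\{|x|<R\}$ with $m=\beta$ and $m=\gamma$. This gives
\[
\int_{Q_R}\Big[\vt_n^{\beta+8/3}+\frac1n\vt_n^{\gamma+8/3}\Big]\dx\dt\le C_R .
\]
Thus $\vt_n^4$ and $\kappa_n(\vt_n)$ are bounded in $L^q(Q_R)$ for some $q>1$. Also, $\vg_n$ is bounded in $L^\infty(0,T;L^{15/4})$. With \eqref{Sb}, \eqref{main} and \eqref{169}, we find a $q>1$ such that
\begin{equation}\label{equi}
p_n,\ \ \vr_ne_n,\ \ \vr_n\vu_n\otimes\vu_n,\ \ \mathbb S_n,\ \ \vr_n\vg_n,\ \ S_n,\ \ S_n\vu_n,\ \ \frac{\vq_n}{\vt_n}\quad\text{are bounded in }L^q(Q_R)
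\end{equation}
as $n\to\infty$. The embedding $L^{5/4}\subset W^{-1,2}$ is locally compact. Hence \eqref{w:ce} and \eqref{w:me} yield, locally in space,
\begin{equation}\label{conv}
\begin{gathered}
\vu_n\rightharpoonup\vu,\quad\vt_n\rightharpoonup\vt\ \text{ in }L^2(0,T;W^{1,2}),\qquad\vr_n\to\vr\ \text{ in }C_{\rm weak}([0,T];L^{5/3}),\\
\vr_n\vu_n\to\vr\vu\ \text{ in }C_{\rm weak}([0,T];L^{5/4}),\qquad\vr_n\vu_n\otimes\vu_n\rightharpoonup\vr\vu\otimes\vu\ \text{ in }L^q(Q_R).
\end{gathered}
\end{equation}

\subsubsection{Pointwise convergence of the temperature}

We follow \cite[Section 3.7.3]{FN}. Let $\Gamma$ be bounded and Lipschitz. By \eqref{w:ei} and \eqref{equi}, the space-time divergence of $(S_n,S_n\vu_n+\vq_n/\vt_n)$ is a non-negative measure, locally bounded uniformly in $n$. The space-time curl of $(\Gamma(\vt_n),0,0,0)$ is bounded in $L^2$. Both are therefore locally precompact in $W^{-1,\ell}$ for some $\ell>1$, and the Div--Curl lemma gives
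\begin{equation}\label{dc}
\Ov{S\,\Gamma(\vt)}=\Ov S\ \Ov{\Gamma(\vt)} .
\end{equation}

If $b'$ has compact support, then $b(\vr_n)$ converges in $C_{\rm weak}([0,T];L^2_{\rm loc})$ by \eqref{w:ce}. Consequently, $\Ov{b(\vr)\Gamma(\vt)}=\Ov{b(\vr)}\ \Ov{\Gamma(\vt)}$. The Young measure of $(\vr_n,\vt_n)$ is thus a product $\nu^\vr\otimes\nu^\vt$ at a.a.\ points.

Take $\Gamma=\arctan$. Then \eqref{dc} says that the two strictly increasing functions $\Gamma$ and $\theta\mapsto\int S(\cdot,\theta)\,{\rm d}\nu^\vr$ have zero covariance under $\nu^\vt$. So $\nu^\vt$ is a Dirac mass, and
\begin{equation}\label{tae}
\vt_n\to\vt\quad\text{a.e. in }(0,T)\times\Omega .
\end{equation}
The bound on $\log\vt_n$ shows that $\vt>0$ a.e.\ and that $\Grad\log\vt_n\rightharpoonup\Grad\log\vt$ in $L^2$.

\subsubsection{Pointwise convergence of the density}

Let $T_k(y)=kT_1(y/k)$, where $T_1$ is smooth and concave, $T_1(y)=y$ for $y\le1$, and $T_1(y)=2$ for $y\ge3$. We use two results from \cite[Section 3.7.4 and Lemma 3.8]{FN}.

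\begin{Lemma}\label{L:FN}
Consider a sequence of solutions of \eqref{w:ce}, \eqref{w:me}, with $\mu$ and $\lambda$ as in \eqref{transport}. Suppose that $\vr_n|\vu_n|^2$ and $\vt_n^4$ are bounded in $L^\infty(0,T;L^1_{\rm loc})$, and that \eqref{equi}, \eqref{conv}, \eqref{tae} hold.

{\rm(i)} With $W_k=\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\,\Div\vu$, we have
\[
\Ov{p_mT_k(\vr)}-\Ov{p_m}\ \Ov{T_k(\vr)}=\Big(\frac43\mu(\vt)+\lambda(\vt)\Big)W_k\quad\text{a.e. in }(0,T)\times\Omega .
\]

{\rm(ii)} If $\sup_k\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^m(Q_R)}<\infty$ for some $m>2$ and all $R$, then $(\vr,\vu)$ solves the renormalized equation of continuity in the sense of distributions on $(0,T)\times\R^3$.
\end{Lemma}

Both statements are local, and their proofs involve neither $\kappa$ nor the entropy balance. The commutator estimate behind (i) uses the bound on $\mu(\vt_n)$ in $L^2(0,T;W^{1,2}_{\rm loc})$, which we have because $\beta\ge2$.

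Let $X_k$ be the weak limit of $|T_k(\vr_n)-T_k(\vr)|^{8/3}$. By \eqref{pm}, $p_m-c\vr^{5/3}$ is non-decreasing in $\vr$. Using also the convexity of $\vr^{5/3}$ and the concavity of $T_k$, we get
\[
\Ov{p_mT_k(\vr)}-\Ov{p_m}\ \Ov{T_k(\vr)}\ge c\Big(\Ov{\vr^{5/3}T_k(\vr)}-\Ov{\vr^{5/3}}\ \Ov{T_k(\vr)}\Big)\ge cX_k .
\]
By (i), therefore, $0\le X_k\lesssim(1+\vt)W_k$.

For a bounded measurable set $Q\subset(0,T)\times\Omega$, put $o_k=\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^{32/15}(Q)}$. Then
\begin{gather*}
\int_QW_k=\lim_n\int_Q\big(T_k(\vr_n)-T_k(\vr)\big)\Div(\vu_n-\vu)\lesssim|Q|^{1/32}o_k,\\
o_k^{32/15}\le\int_QX_k^{4/5}\lesssim\Big(\int_QW_k\Big)^{4/5}\Big(\int_Q(1+\vt)^4\Big)^{1/5}.
\end{gather*}
Since $\int_Q(1+\vt)^4\lesssim1+|Q|$, the numbers $o_k$ are bounded in terms of $|Q|$ alone. In particular, (ii) applies. As $t\to0$, we have $\exp(-\vr)\le\Ov{\exp(-\vr)}\rightharpoonup\exp(-\vr_0)$. Strict convexity then gives $\vr(t)\to\vr_0$ in $L^1_{\rm loc}$. So the limit satisfies \eqref{w:ce}, including the initial condition.

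Now let
\[
\ell_k(\vr)=\vr\int_1^\vr\frac{T_k(y)}{y^2}\,{\rm d}y,\qquad\Delta_k=\Ov{\ell_k(\vr)}-\ell_k(\vr).
\]
Since $\ell_k''(y)=T_k'(y)/y$, the defects $\Delta_k$ are non-negative and non-decreasing in $k$. Up to a linear function, $|\ell_k(y)|\le C_k\sqrt y$, so $\Delta_k\le C_k\sqrt\vr$ by Jensen's inequality. We subtract the renormalized equation for $\vr$ from the limit of those for $\vr_n$:
\[
\partial_t\Delta_k+\Div(\Delta_k\vu)=-W_k+E_k\Div\vu,\qquad\Delta_k(0)=0,\qquad E_k=T_k(\vr)-\Ov{T_k(\vr)} .
\]
Test with $1-\xi_R$. The flux term is at most $C_k\int_0^T\|\sqrt\vr\|_{L^2(|x|>R)}\|\vu\|_6\dt$, which tends to zero as $R\to\infty$. Thus
\[
\intO{\Delta_k(\tau)}\lesssim\|E_k\|_{L^2((0,T)\times\Omega)}\qquad\text{for a.a. }\tau .
\]

We have $0\le E_k\le\vr-\Ov{T_k(\vr)}$, so the $L^1$ norm of $E_k$ is $\lesssim k^{-2/3}$. On $\{\vr\le1\}$ we have $E_k\le1$. The set $\{\vr>1\}$ has finite measure, so the bound on $o_k$ shows that $E_k$ is bounded in $L^{32/15}$ there. By interpolation, $E_k\to0$ in $L^2((0,T)\times\Omega)$. Monotonicity in $k$ now forces $\Delta_k=0$ for every $k$. As $\ell_k$ is convex, and strictly convex on $[0,k]$, we conclude that
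\begin{equation}\label{rae}
\vr_n\to\vr\quad\text{a.e. in }(0,T)\times\Omega .
\end{equation}

\subsubsection{Conclusion}

By \eqref{conv} and \eqref{tight}, the limit has mass $m_0$. It belongs to the class of Definition \ref{D} by \eqref{main}, the bound on $b_0(\vr_n)$ and lower semicontinuity. From \eqref{tight}, \eqref{tae} and \eqref{rae} we get, for a.a.\ $\tau$,
\begin{equation}\label{strong}
\vr_n(\tau)\to\vr(\tau)\ \text{ in }L^1\cap L^{3/2}(\Omega),\qquad S_m(\vr_n,\vt_n)(\tau)\to S_m(\vr,\vt)(\tau)\ \text{ in }L^1(\Omega).
\end{equation}
With \eqref{freeze}, this gives $\vg_n\to\Grad G$ in $L^2(0,T;L^3)$.

Egorov's theorem and \eqref{conv} now identify the weak limits of all the quantities in \eqref{equi}. For the heat flux we write $\vq_n/\vt_n=-\kappa_n(\vt_n)\Grad\log\vt_n$ and note that $\kappa_n(\vt_n)\to\kappa(\vt)$ a.e. The entropy production is a non-negative quadratic form in $(\Grad\vu_n,\Grad\log\vt_n)$ whose coefficients converge a.e. Its integral against a bounded non-negative function is therefore lower semicontinuous. This proves \eqref{w:me} and \eqref{w:ei}.

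We turn to the work of gravitation. Let $\mathcal U$ be defined as $\mathcal U_n$, with $N$ in place of $N_n$. By \eqref{freeze}, \eqref{pot} and \eqref{strong},
\[
\int_0^\tau\!\!\intO{\vr_n\vg_n\cdot\vu_n}\dt\to\mathcal U(\vr(\tau))-\mathcal U(\vr_0)\qquad\text{for a.a. }\tau .
\]
By \eqref{169} and interpolation,
\[
\vr\in L^{16/9}((0,T)\times\Omega)\cap L^\infty(0,T;L^{5/3}(\Omega))\subset L^4(0,T;L^{12/7}(\Omega)).
\]
Hence $\Grad G\in L^4((0,T)\times\R^3)$ and $\vr\vu\in L^{4/3}((0,T)\times\Omega)$. The identity \eqref{pot} holds also for the limit $(\vr,\vu)$, and we can let $n\to\infty$ in it. This gives
\[
\mathcal U(\vr(\tau))-\mathcal U(\vr_0)=\int_0^\tau\!\!\intO{\vr\vu\cdot\Grad G}\dt,
\]
with an absolutely convergent integral.

Finally, let $\tvt$ be admissible. For large $n$ it is admissible on $\Omega_n$, so the approximate solutions satisfy \eqref{w:be}. The initial energies converge. The integrals of $\cR[\tvt]$ converge because $\tvt-\vt_\infty$ has compact support. The integrand of $\cB[\tvt](\tau)$ is
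\[
\Big[\frac12\vr_n|\vu_n|^2+\frac32p_m(\vr_n,\vt_n)+H(\vt_n)\Big]-\vt_\infty S_m(\vr_n,\vt_n)-(\tvt-\vt_\infty)S_n .
\]
For a.a.\ $\tau$, the integral of the bracket is lower semicontinuous, by Fatou's lemma and the convexity of the kinetic energy in $(\vr,\vr\vu)$. The other two terms converge in $L^1(\Omega)$, by \eqref{strong} and the local $L^{4/3}$ bound on $S_n(\tau)$. This yields \eqref{w:be} and completes the proof of Theorem \ref{T1}. \hfill$\Box$

\section{Bounded domains -- proof of Theorem \ref{T2}}\label{S:bdd}

Take $\vt_\infty=1$. Let $(\vr_n,\vt_n,\vu_n)$ be given by Proposition \ref{P:CF} on $\Omega_n=\Omega$, with the conductivity $\kappa_n$ and the force $\vg_n=\vg$. Since $\vg$ is bounded, \eqref{work} is immediate. The proof of \eqref{main} uses the force only through \eqref{work}, so it applies unchanged.

The estimate \eqref{169} holds on all of $\Omega$, using the single set $O_0=\Omega$. The far field argument and the cut-off $\xi_R$ are not needed. Section \ref{S:lim}, with $Q_R=(0,T)\times\Omega$, then produces a weak solution.

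By \eqref{equi}, \eqref{conv}, \eqref{tae} and \eqref{rae}, the integrand of $\cB[\tvt]$ converges weakly in $L^1((0,T)\times\Omega)$ to that of the limit. The same holds for the integrand of $\cR[\tvt]$ and for $\vr_n\vg\cdot\vu_n$, while the dissipation is lower semicontinuous. Hence the differential form \eqref{w:bed} passes to the limit as well. \hfill$\Box$

\end{document}
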